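# Precise Signals Do Not Restore Stackelberg Leadership

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader chooses an output, and a follower responds after observing it with additive noise. Bagwell (1995) showed that pure equilibria then leave no value to moving first. Van Damme and Hurkens (1997) replied that, in generic finite games, some mixed equilibrium approaches the Stackelberg outcome as the noise vanishes. We show that this conclusion fails in the textbook linear duopoly with continuous outputs, where the leader's Cournot and Stackelberg outputs are $1/3$ and $1/2$. With normal noise, no limit of equilibria, pure or mixed, has the leader producing more than $(3+\sqrt6)/12\approx0.454$, although an interval of outputs above $1/3$ is attained. With Laplace noise, all equilibria converge to the Cournot outcome.

## 1 Introduction

An incumbent builds a plant before its rival chooses a scale; a manufacturer fixes a production run before a competitor plans its own; a government sets a subsidy before foreign firms decide how much to sell. Each early move pays off because someone else sees it and adjusts. Yet such moves are rarely seen exactly. Is a very precise observation as good as a perfect one?

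Bagwell (1995) gave a reason for doubt. Suppose the leader plays a pure strategy and every signal can follow every action. The follower then attributes any surprise to noise and ignores it, so the leader behaves as in the simultaneous-move game. The standard reply is due to van Damme and Hurkens (1997). If the leader randomizes, the signal becomes informative, and in generic finite games some mixed equilibrium converges to the Stackelberg outcome as the noise vanishes. The Stackelberg outcome is then called *accessible*.

That reply does not cover Stackelberg's own model, in which output is continuous. To our knowledge, it has remained open whether the Stackelberg outcome is accessible there under full-support noise. The finite argument relies on a precise signal distinguishing any two actions. With a continuum of actions, some are always too close to tell apart.

This paper answers the question in the negative. We study the linear quantity duopoly and place no restriction on the leader's mixed strategy. Proposition 1 characterizes equilibria by a tangency condition, from which we derive three results:

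1. *The Stackelberg outcome is not accessible under normal noise.* In every limit of equilibria, the leader produces at most $(3+\sqrt6)/12<1/2$ (Proposition 2).
2. *Some commitment value survives under normal noise.* Every output in a nondegenerate interval starting at $1/3$ is a limit of equilibria (Proposition 3).
3. *No commitment value survives under Laplace noise.* At noise level $\sigma$, the leader's gain over Cournot is $O(\sqrt\sigma)$ in every equilibrium (Proposition 4).

Continuity matters because a leader who mixes must satisfy a first-order condition, as well as an indifference condition, at every output she uses. Together with Bayes' rule, these conditions leave very little freedom in the follower's response.

### Related Literature

**Imperfectly Observed Commitment.** The closest papers are Bagwell (1995) and van Damme and Hurkens (1997). Güth, Kirchsteiger and Ritzberger (1998) extend accessibility to generic finite games with many players and show that genericity is needed. Bhaskar (2009) obtains a failure of accessibility when the leader must buy an input from a price-setting supplier. Our game has only two players, with unique best replies and a unique, nondegenerate Stackelberg optimum.

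**Continuous Actions.** Maggi (1999) obtains Bagwell's pure-strategy result with continuous actions and shows that private information can restore the value of commitment. Greinecker, Meier and Podczeck (2026) apply their notion of sequential equilibrium to a duopoly in which a signal can come only from nearby outputs. Morgan and Várdy (2013) find that commitment has no value when the follower must pay to observe the leader. Here information about payoffs is complete, observation is free, and every signal is on the equilibrium path.

**Techniques.** Smith (1971) and Dytso, Yagli, Poor and Shamai (2020) use analyticity and zero counting to study the support of optimal inputs to Gaussian channels. We use the same tools in Lemmas A.1 and A.4. Monteiro and Tourky (2026) prove a related rigidity of posterior means in the Kyle model, which we do not use. The Laplace proof borrows the minimum principle for Schwarzian derivatives (Singer, 1978).

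## 2 A Noisy Leader Model

### 2.1 Model Setup

A leader (she) chooses an output $x\in[0,1]$. A follower (he) observes $s=x+\sigma\varepsilon$, where $\sigma>0$, and chooses $y\in[0,1]$. Their profits are $x(1-x-y)$ and $y(1-x-y)$. The Cournot outcome $(1/3,1/3)$ gives the leader $1/9$. The Stackelberg outcome $(1/2,1/4)$ gives her $1/8$.

**Noise.** The shock $\varepsilon$ is either standard normal or Laplace, with density $\frac12e^{-|z|}$. Both densities are positive and log-concave, so signals have full support and the monotone likelihood ratio property (MLRP).

**Solution Concept.** An equilibrium is a Nash equilibrium in mixed strategies. A distribution over output pairs is *accessible* if it is the weak limit of equilibrium outcomes along some sequence $\sigma\to0$.

#### 2.1.1 Discussion of the Model

Full support is Bagwell's assumption, and it is essential. Suppose instead that $|\varepsilon|\le1$ and that the follower must believe the output to lie within $\sigma$ of his signal. Producing $1/2$ would then guarantee the leader $1/8-\sigma/2$. With full support, there are no off-path beliefs to restrict.

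### 2.2 Equilibrium Characterization

Let the leader's output $X$ have distribution $\mu$, and let $a\le b$ be the extreme points of its support. Let $p$ be the density of $S=X+\sigma\varepsilon$, and define
$$r(s):=\mathbb E[X\mid S=s],\qquad m(x):=\mathbb E[r(x+\sigma\varepsilon)].$$
The posterior mean $r$ is continuous and nondecreasing, with values in $[a,b]$. The function $m$ is the leader's expected *perceived output*.

**Step 1: Follower's Best Response.** By strict concavity, the follower plays $y=(1-r(s))/2$ at almost every signal.

**Step 2: Leader's Best Response.** Output $x$ therefore earns $U(x)=x(1-2x+m(x))/2$. Write the leader's equilibrium profit as $c^2$, with $c>0$. For $x>0$, the inequality $U(x)\le c^2$ is equivalent to $m(x)\le h(x)$, where
$$h(x):=2x-1+\frac{2c^2}{x}$$
is her isoprofit curve. Its minimum is $\ell:=h(c)=4c-1$.

Define the *equivalent output* $q\le1/2$ by $q(1-q)/2=c^2$. It is the perfectly observed commitment that would earn the same profit. Then
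$$h(x)-x=\frac{(x-q)(x-1+q)}{x},\qquad h(x)-\ell=\frac{2(x-c)^2}{x}.\tag{1}$$

**Proposition 1.** *A distribution $\mu$ is an equilibrium strategy with profit $c^2$ if and only if $m\le h$ on $(0,\infty)$, with equality on the support of $\mu$. In every equilibrium:*

*(a) $m'=h'$ on the support, and $1/3\le c\le a\le\ell\le q\le b\le1-q$;*

*(b) either the leader produces $1/3$ for sure, or she mixes and earns more than $1/9$.*

The pure Cournot equilibrium always exists, and any mixed equilibrium is strictly better for the leader. The question is how much of this gain remains at high precision. All proofs are in Appendix A.

## 3 The Value of Commitment at High Precision

### 3.1 Normal Noise

For intuition, suppose that $h$ were affine and increasing, and let $\rho=r-h$. The indifference and first-order conditions would read
$$\mathbb E[\rho(S)\mid X]=0,\qquad \mathbb E[\rho(S)(S-X)\mid X]=0.$$
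So $\rho(S)$ would be orthogonal to $1$, $X$ and $S$. By Bayes' rule it would also be orthogonal to $r(S)$, and hence to itself. This forces $r=h$ everywhere, which is impossible because $r$ is bounded.

The true isoprofit curve bends upward at low outputs. We show that a version of this argument survives, with an error of the order of the probability of signals below $\ell$. The follower's estimate must therefore track $h$ at every signal that is exponentially more likely than $\ell$. If $q$ were close to $1/2$, these signals would extend beyond $1-q$, where $h$ exceeds every output the leader uses.

**Proposition 2.** *With normal noise, every accessible outcome is a point mass at $(q,(1-q)/2)$ for some*
$$\frac13\le q\le\frac{3+\sqrt6}{12}.$$
*In particular, the Stackelberg outcome is not accessible.*

The upper bound cannot be lowered to $1/3$.

**Proposition 3.** *With normal noise, there exists $q_*>1/3$ such that $(q,(1-q)/2)$ is accessible for every $q\in[1/3,q_*]$.*

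The proof constructs, for each $n$, a connected family of equilibria in which the leader uses exactly $n$ outputs. Each family starts near the Cournot outcome and moves a distance that is bounded below as $n$ grows. Letting $n\to\infty$ forces $\sigma\to0$.

### 3.2 Laplace Noise

With Laplace noise, a substantial gain over Cournot requires the leader's support to accumulate at its lowest point. Her highest output, however, must be isolated. We show that the equilibrium conditions cannot connect these two ends of the support.

**Proposition 4.** *With Laplace noise, for every $\sigma>0$, the leader earns less than $(1+\sqrt\sigma)^2/9$ in every equilibrium. The Cournot outcome is the only accessible outcome.*

In this case Bagwell's conclusion holds in the limit for all equilibria, with no appeal to pure strategies or to a selection criterion.

## 4 Discussion

### 4.1 Finite Grids

The negative results also constrain finite approximations of the game.

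**Corollary 1.** *Fix $\sigma$ and restrict the leader to $\{0,1/N,\dots,1\}$. As $N\to\infty$, every weak limit of equilibrium strategies is an equilibrium strategy of the continuous game, and profits converge accordingly.*

Hence, for each small $\sigma$, all equilibria on all sufficiently fine grids are bounded away from the Stackelberg outcome. Accessibility in finite games requires noise that is small relative to the distance between actions.

### 4.2 Scope of the Results

The accessible set is determined exactly for Laplace noise. For normal noise, Propositions 2 and 3 place its upper end strictly between the Cournot and Stackelberg outputs, but do not identify it. We make no claim about other noise distributions or about approximate equilibria.

## 5 Conclusion

In the linear duopoly with continuous outputs, mixed strategies do not recover the Stackelberg outcome as normal or Laplace noise vanishes. How much of the first-mover advantage can be retained depends on the shape of the noise, however small its scale.

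## Appendix A: Omitted Results and Proofs

**Notation.** The letter $C$ denotes absolute constants and $C_n$ denotes constants depending only on $n$. Both may change from line to line. Zeros are counted with multiplicity. Since $r$ is nondecreasing and bounded, for each fixed $\eta>0$ we have
$$r(s)\le m(s+\eta)+o(1)\le h(s+\eta)+o(1)\quad\text{as }\sigma\to0,\tag{A.1}$$
uniformly over $s\ge0$ and over equilibria.

### A.1 Proof of Proposition 1

For any $\mu$, we have $U(1/4)\ge1/16$, $U(0)=0$ and $U(1)\le0$. So equilibrium profit is positive and $0<a\le b<1$. Since $h>1\ge m$ on $[1,\infty)$, the characterization and the tangency condition follow.

From $h(b)=m(b)\le b$ we get $c^2\le1/8$ and $q\le b\le1-q$. From $h'(a)=m'(a)\ge0$ we get $a\ge c$. Also $a\le m(c)\le\ell\le h(q)=q$. Thus $c\le4c-1$, that is, $c\ge1/3$.

If $\mu$ is degenerate, then $m\equiv a$, so $a=c=\ell=1/3$. Otherwise $r$ is nonconstant, because $\operatorname{Cov}(r(S),S)=\operatorname{Var}X>0$. Then $m'>0$, so $c<a\le\ell$ and $c>1/3$. ∎

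### A.2 Proofs from Section 3.1: The Upper Bound

Let $v=\sigma^2$ and let $\varphi$ be the $N(0,v)$ density.

**Lemma A.1.** *In every equilibrium, the support consists of finitely many points $x_1<\dots<x_n$, and $n\le C(1+1/v)$.*

*Proof.* Jensen's formula implies the following. If $F$ is holomorphic on a closed disc of radius $2\rho$ about $z_0$ and has $N$ zeros within distance $\rho$ of $z_0$, then $N\log2\le\log(\max|F|/|F(z_0)|)$.

The function $m$ is entire, with $|m(z)|\le e^{(\operatorname{Im}z)^2/2v}$. Apply the bound with $z_0=0$ and $\rho=1$ to $z(h(z)-m(z))$, which is entire and equals $2c^2$ at zero. ∎

Define
$$J(s):=\int_0^\infty e^{-ts-vt^2/2}\,dt,\qquad H(s):=2s-1+2c^2J(s).$$
The function $J$ is the classical unbiased estimator of $1/x$ (see Andrews and Armstrong, 2017): by Fubini's theorem, $\mathbb E[J(x+\sigma\varepsilon)]=1/x$ for $x>0$. Writing $s^-=\max\{-s,0\}$, we have
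$$J(s)\le1/s\ \text{ for }s>0,\qquad J(s)\le3\sigma^{-1}e^{(s^-)^2/2v}\ \text{ for all }s.\tag{A.2}$$
Thus $h(x)-m(x)=\int(H-r)(s)\varphi(s-x)\,ds$ for $x>0$, and we may differentiate under the integral. The conditions $m=h$ and $m'=h'$ on the support become
$$\int(H-r)F=0\quad\text{for all }F\in V:=\operatorname{span}\{\varphi(s-x_i),\ s\varphi(s-x_i):i\le n\}.\tag{A.3}$$

We next construct an approximate inverse of $h$, which will supply the right test function $F$. A *Bernstein function* is a nonnegative function on $(0,\infty)$ with completely monotone derivative. We use three standard facts (Schilling, Song and Vondraček, 2012, Chapters 1 and 3):

- Bernstein functions are closed under forward shifts, positive mixtures and finite pointwise limits.
- If $B$ is Bernstein, then $e^{-B}$ is completely monotone.
- A completely monotone function is the Laplace transform of a positive measure on $[0,\infty)$.

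**Lemma A.2.** *There is a function $G$ on $(\ell,\infty)$ such that $G(\ell+\cdot)$ is Bernstein, $c\le G(x)\le(1+x)/2$, and*
$$G(x)=\frac{1+x}2-c^2\int_0^\infty e^{-vt^2/2}e_t(x)\,dt,\qquad e_t(x):=\exp\Big(-\int_0^tG(x+vu)\,du\Big).\tag{A.4}$$
*Moreover, $h(G(x))\le x+12v/(x-\ell)$ for $x\in(\ell,1]$.*

*Proof.* Regard the right side of (A.4) as an operator applied to $G$. This operator is order-preserving. If $G\ge c$ is Bernstein in $x-\ell$, then the integral is completely monotone and at most $1/c$. The image is therefore Bernstein and lies between $(1+\ell)/2-c=c$ and $(1+x)/2$. The iterates starting from $G\equiv c$ increase to a solution.

Since $G$ is positive and concave, $G'(x)\le1/(x-\ell)$ for $x\le1$. Hence
$$e^{-vt^2/2}e_t(x)\ge e^{-tG(x)}\Big(1-\frac{vt^2}{x-\ell}\Big).$$
Substituting in (A.4) and using $G\ge c\ge1/3$ gives the last claim. ∎

Let $\mu_+$ be the restriction of $\mu$ to $[\ell+v,1]$, and suppose it is nonzero. Put $p_+(s)=\int\varphi(s-x)\,\mu_+(dx)$ and
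$$r_+(s):=\mathbb E[X\mid S=s,\,X\ge\ell+v],\qquad T(s):=\mathbb E[G(X)\mid S=s,\,X\ge\ell+v]-s.$$

**Lemma A.3.** *For $\sigma\le1$,*
$$\Big(1-\frac c\ell\Big)\int_\ell^\infty T^2p_+\ \le\ C\big[p(\ell)+\mu([0,\ell+v))\big].$$

*Proof.* **Step 1: A factorization.** Write $e_t(x)=\int e^{-(x-\ell)y}\lambda_t(dy)$. The measure $\lambda_t$ on $[0,\infty)$ is positive, has mass at most $e^{-ct}$, and is vaguely continuous in $t$. Since $-v\,\partial_xe_t(x)=(G(x+vt)-G(x))e_t(x)$,
$$\int(G(x)-s+vy)e^{-(x-\ell)y}\lambda_t(dy)=(G(x+vt)-s)e_t(x)=-(\partial_t+s)e_t(x).$$
For $s\ge\ell$, define the positive measures
$$k_s:=c^2\int_0^\infty\!\!\int_0^\infty e^{-us-v(u+t)^2/2}\lambda_t\,du\,dt,\qquad k:=c\int_0^\infty\lambda_t\,dt.$$
Then $k$ has mass at most one and $k_s\le(c/\ell)k$. Integrating first along $u+t=\theta$ gives
$$\int(G(x)-s+vy)e^{-(x-\ell)y}k_s(dy)=c^2\int_0^\infty e^{-v\theta^2/2}\big(e^{-\theta s}-e_\theta(x)\big)d\theta=G(x)-s-\frac{x-H(s)}2,$$
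where the last equality is (A.4). Let
$$Z(s):=\frac{p_+(s)}{\varphi(s-\ell)}=\int e^{[(s-\ell)(x-\ell)-(x-\ell)^2/2]/v}\,\mu_+(dx).$$
Integrating the previous identity over $x$ with these weights yields
$$\tfrac12(r_+-H)(s)Z(s)=(TZ)(s)-\int(TZ)(s-vy)\,k_s(dy).\tag{A.5}$$

**Step 2: Positivity above $\ell$.** Note that $|T(s)|\le1+|s|$, that $Z$ is increasing, and that $Z(s)\le e^{s-\ell}Z(\ell)$ for $s\le\ell$. Put $E=\int_\ell^\infty T^2p_+$. For each $y\ge0$,
$$\int_\ell^\infty T(s)^2Z(s-vy)\varphi(s-\ell)\,ds\le E.$$
Since $\varphi$ decreases on $[0,\infty)$, we also have
$$\int_\ell^\infty(T^2Z)(s-vy)\varphi(s-\ell)\,ds\le E+\varphi(0)\int_{-\infty}^\ell T^2Z\le E+Cp(\ell).$$
Multiply (A.5) by $T(s)\varphi(s-\ell)$, integrate, and use $2|T(s)T(s')|\le T(s)^2+T(s')^2$. This gives
$$\frac12\int_\ell^\infty(r_+-H)Tp_+\ \ge\ \Big(1-\frac c\ell\Big)E-Cp(\ell).$$

**Step 3: The remaining terms.** By (A.2) and $\int J(s)\varphi(s-\ell)\,ds=1/\ell$,
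$$\int_{-\infty}^\ell|r_+-H|\,|T|\,p_+\le Z(\ell)\int(1+|H(s)|)(1+|s|)\varphi(s-\ell)\,ds\le Cp(\ell).$$
Finally, $Tp_+\in V$ and $|r_+-r|\le(p-p_+)/p$. So (A.3) gives
$$\Big|\int(r_+-H)Tp_+\Big|=\Big|\int(r_+-r)Tp_+\Big|\le\int(1+|s|)(p-p_+)\le3\mu([0,\ell+v)).$$
The last three displays prove the lemma. ∎

**Proof of Proposition 2.** Take equilibria with $\sigma\to0$, and mark their objects with the subscript $\sigma$. Along a subsequence, $c_\sigma,q_\sigma,\ell_\sigma,h_\sigma$ converge to limits $c,q,\ell,h$. By Helly's theorem, we may assume that $r_\sigma$ converges to a nondecreasing function $\bar r\le1-q$ at its continuity points.

The functions $I_\sigma=-v\log p_\sigma$ are bounded at zero and satisfy $I_\sigma'(s)=s-r_\sigma(s)$. We may therefore assume that they converge locally uniformly to some $I$, with $I'(s)=s-\bar r(s)$ almost everywhere. Since $p_\sigma\le\varphi(0)$, we have $I\ge0$.

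**Step 1: The outcome converges to $(q,(1-q)/2)$.** Let $s$ be a continuity point of $\bar r$, and put $x=\bar r(s)$. The identity
$$\mathbb E[e^{tX/v}\mid S=s]=\exp\Big(\frac1v\int_s^{s+t}r_\sigma\Big)$$
and Markov's inequality, with small $t$ of either sign, show that the posterior at $s$ concentrates at $x$. So $x$ is a limit of support points. Indifference at these points gives $h(x)\le\bar r(x+)$. If $x\le s$, this implies $h(x)\le x$ and hence $x\ge q$. Therefore $\bar r(s)>s$ whenever $s<q$.

On $(q,1-q)$, (A.1) and (1) give $\bar r(s)\le h(s)<s$. Beyond $1-q$, we also have $\bar r(s)<s$. Thus $I$ strictly decreases up to $q$ and strictly increases afterwards, so $I>0$ away from $q$. Hence $S$ and $X$ converge to $q$ in probability. So does $r_\sigma(S)$, because $\mathbb E|r_\sigma(S)-q|\le\mathbb E|X-q|$.

**Step 2: The estimate tracks $h$.** Assume from now on that $q>1/3$, so that $c<\ell<q$. We claim that $\bar r(s)=h(s)$ at each continuity point $s>\ell$ with $I(s)<I(\ell)$.

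Otherwise, choose $\xi$ with $\bar r(s)<\xi<\min\{h(s),1\}$. By Step 1 and monotonicity, $\bar r(s)>\ell$. Posterior concentration and the MLRP then give $p_+/p_\sigma\to1$ uniformly on $[s,\infty)$. For small $\eta>0$ and all small $\sigma$, it follows that $r_+\le\xi$ on $[s,s+\eta]$.

As $G_\sigma$ is increasing and concave, $T\le G_\sigma(\xi)-s$ on this interval. Lemma A.2 and $h(s)>\xi$ imply $\limsup G_\sigma(\xi)<s$. Hence the left side in Lemma A.3 is at least
$$\exp\Big(-\frac{\max_{[s,s+\eta]}I+o(1)}v\Big).$$
The right side is at most $\exp(-(I(\ell)-o(1))/v)$, because $\mu_\sigma([0,\ell_\sigma+v))\le3\Pr(-1\le S\le\ell_\sigma+v)$ and $I$ decreases up to $q$. For small $\eta$, this is a contradiction.

**Step 3: The bound.** Let $s_1>q$ solve $I(s_1)=I(\ell)$. By Step 2, $\bar r=h$ almost everywhere on $(\ell,s_1)$. Since $\bar r\le1-q$, we must have $s_1\le1-q$. Using (1),
$$\begin{aligned}0=\int_\ell^{s_1}(h(s)-s)\,ds&\ge\int_\ell^{1-q}\frac{(s-q)(s-1+q)}s\,ds\\&\ge\frac1q\int_\ell^{1-q}(s-q)(s-1+q)\,ds=\frac{(1-q-\ell)^2(4q-1-2\ell)}{6q}.\end{aligned}$$
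Thus $4q+1\le8c$. Squaring and using $2c^2=q(1-q)$ gives $48q^2-24q+1\le0$, so $q\le(3+\sqrt6)/12$. ∎

### A.3 Proofs from Section 3.1: Partial Commitment

Write $d=b-a$ for the width of the support, and put $\nu_i=\mu(\{x_i\})e^{-x_i^2/2v}$.

**Lemma A.4.** *Let $\mu$ be any distribution supported on $k$ points. Let $c>0$, and allow any constant in place of $-1$ in the definitions of $h$ and $H$.*

*(a) $H-r$ has at most $2k$ real zeros. The same holds if $H$ is replaced by a polynomial of degree exactly two.*

*(b) The number of zeros of $h-m$ in $(0,\infty)$ is at most the number of sign changes of $H-r$.*

*Proof.* By Rolle's theorem, an operator $v\partial-\text{const}$ lowers the number of zeros by at most one.

For (a), apply $\prod_j(v\partial_s-x_j)^2$ to $\sum_i\nu_i(H(s)-x_i)e^{sx_i/v}$, which has the same zeros as $H-r$. The result is
$$2c^2\sum_i\nu_i\int_0^\infty\prod_j(x_i-vt-x_j)^2\,e^{s(x_i/v-t)-vt^2/2}\,dt>0.$$
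For a quadratic, the result is a nonzero multiple of $\sum_i\nu_i\prod_{j\ne i}(x_i-x_j)^2e^{sx_i/v}$.

For (b), let the $z_j$ be the sign changes of $H-r$. Applying $\prod_j(v\partial_x-z_j)$ to $e^{x^2/2v}(h-m)(x)=\int(H-r)(s)\varphi(s)e^{sx/v}ds$ produces an integrand of constant sign. ∎

In an equilibrium with $n$ outputs, $H-r$ therefore has exactly $2n$ zeros $z_1<\dots<z_{2n}$, all simple.

We need two properties of $V$. First, given $j\le2n-1$ points, some nonzero $F\in V$ changes sign exactly there. This is because, by Rolle's theorem, a nonzero combination of the first $j+1$ functions in the list $\varphi(s-x_1),s\varphi(s-x_1),\varphi(s-x_2),\dots$ has at most $j$ zeros.

Second, we use the Turán–Nazarov inequality (Nazarov, 1994). If $f$ is a linear combination of $N$ exponentials $e^{\lambda_js}$, and $Y$ is a subset of positive measure of an interval $K$, then
$$\sup_K|f|\le e^{|K|\max_j|\operatorname{Re}\lambda_j|}\,(C|K|/|Y|)^{N-1}\sup_Y|f|.$$
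Apply this to $F(s)/\varphi(s-a)$, treating repeated exponents by a limit. For $F\in V$, $Y\subset[a-\rho,a+\rho]$ and $t=|s-a|$, we obtain
$$|F(s)|\le\exp\Big(\frac{\rho^2-t^2+2d(t+2\rho)}{2v}\Big)\Big(\frac{C(t+2\rho)}{|Y|}\Big)^{2n}\sup_Y|F|.\tag{A.6}$$

**Lemma A.5.** *There are an absolute constant $d_1\in(0,1/100]$ and constants $\gamma_n>0$ such that $v\ge\gamma_nd^{3/2}$ in every equilibrium with $n\ge2$ outputs and $d\le d_1$.*

*Proof.* Fix $n$, and suppose that $d\le d_1$ and $v/d^{3/2}\to0$ along a sequence of equilibria. Then $\sigma\to0$, and both $\omega:=\sigma\log(1/\sigma)$ and $v/d$ are $o(\sqrt d)$. Let $W=[a-8d-\omega,\,a+8d+\omega]$, which eventually lies in $[1/5,1]$. Call a quantity *negligible* if it is $O(\sigma^N)$ for every $N$.

**Step 1: Eventually all $z_j$ lie in $W$.** Suppose that, along a subsequence, one of them does not. Take $F\in V$ changing sign exactly at the other zeros, with $\max_W|F|=1$. Then $(H-r)F$ has constant sign on $W$.

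Outside $W$, (A.2) and (A.6) with $Y=[a-\sigma,a+\sigma]$ give
$$|(H-r)F|\le C_n\,\sigma^{-1}(1+t)(t/\sigma)^{2n}\exp\Big(-\frac{t^2-4dt-(s^-)^2}{2v}\Big).$$
The numerator in the exponent is at least $t^2/2$ if $s\ge0$, and at least $t/4$ if $s<0$. So the integral outside $W$ is negligible. By (A.3), so is $\int_W|(H-r)F|$.

For $s_0\in W$, the function $u\mapsto e^{vu^2/2}F(s_0+vu)$ solves a monic linear differential equation of order $2n$ with bounded constant coefficients. By compactness, its derivative on a unit interval is at most $C_n$ times its maximum modulus there. Hence $|F'|\le C_n/v$ on $W$, and $|F|\ge1/2$ on an interval $K\subset W$ of length $v/C_n$.

Thus $\int_K|f|$ is negligible, where $f=H-r$. Each derivative of $f$ is bounded on $W$ by a power of $1/\sigma$. Taylor's theorem gives, for $0<\delta\le|K|$,
$$\sup_K|f^{(j)}|\le C_j\Big(\delta^{-j-1}\int_K|f|+\delta\sup_K|f^{(j+1)}|\Big).$$
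So every derivative of $f$ is negligible on $K$. Pass to a subsequence along which $c$ converges and points $s_\sigma\in K$ converge to some $s_\infty$. Then $r^{(j)}(s_\sigma)\to h^{(j)}(s_\infty)$ for all $j$, where $h$ is the limit curve.

The posterior of $X/\sigma$ has $n$ atoms, so its Hankel moment determinant of order $n+1$ vanishes at every signal. This determinant is a polynomial in the cumulants $r',\sigma r'',\sigma^2r''',\dots$. Its part free of $\sigma$ is the determinant of a normal law with variance $r'$, a positive multiple of $(r')^{n(n+1)/2}$. Differentiating in $s$ and passing to the limit, we find that all derivatives of $(h')^{n(n+1)/2}$ vanish at $s_\infty$. This is impossible for a nonzero analytic function.

**Step 2: Locating the outputs.** Define
$$\mathcal LQ(x):=2vQ'(x)-(1+x)Q(x)+2c^2\int_0^\infty Q(x-vt)e^{-vt^2/2}\,dt.$$
Since $\mathcal Le^{zx/v}=(H(z)-x)e^{zx/v}$, we have $\sum_i\nu_i\mathcal LQ(x_i)=0$ for every $Q$ in the span of the functions $e^{z_jx/v}$.

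Let $P$ be a monic polynomial with real roots and degree between $1$ and $2n-1$. There is a nonzero $B\ge0$, supported on $[z_1,z_{2n}]$, such that $P(-v\partial)B$ is a combination of point masses at the $z_j$. It is a Tchebycheffian B-spline (Schumaker, 2007, Chapter 9). Hence $Q(x)=P(x)\int e^{\zeta x/v}B(\zeta)\,d\zeta$ lies in the span. Wherever $P(x)>0$,
$$x+\frac{\mathcal LQ(x)}{Q(x)}=\mathbb E\Big[2(\zeta+\alpha)-1+2c^2\int_0^\infty\frac{P(x-vt)}{P(x)}e^{-\zeta t-vt^2/2}dt\Big],\tag{A.7}$$
where $\alpha=vP'(x)/P(x)$ and $\zeta\in W$ has density proportional to $e^{\zeta x/v}B(\zeta)$.

Call a gap $(x_k,x_{k+1})$ *long* if its length is at least $d/2n$. At least one gap is long. Fix such a gap.

Take $P(x)=(x-x_k)\prod_{i\le k}(x-x_i)^2$. Then $\mathcal LQ(x_i)<0$ for $i\le k$, so $\mathcal LQ(x_i)>0$ for some $i>k$. At that point, $0<\alpha\le4n^2v/d$. Also $P(x_i-vt)/P(x_i)\le e^{-\alpha t}$, since $P$ is log-concave above $x_k$ and nonpositive below it. By (A.7),
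$$x_{k+1}\le\mathbb E[h(\zeta+\alpha)].$$

Next take $P(x)=\prod_{i>k}(x-x_i)^2$. Then $\mathcal LQ(x_i)>0$ for $i>k$, so $\mathcal LQ(x_i)<0$ for some $i\le k$. At that point, $-4n^2v/d\le\alpha<0$ and $P(x_i-vt)/P(x_i)\ge1-\alpha t$. By (A.7),
$$x_k\ge\mathbb E[h(\zeta)+\alpha h'(\zeta)]-Cv.$$

By (1), $2(b-c)^2/b=h(b)-\ell\le d$. Hence $|h'|\le C\sqrt d$ within distance $o(\sqrt d)$ of $W$. Apply the first bound to the last long gap and the second bound to the first long gap. The gaps that are not long have total length less than $d/2$, so
$$d/2\le\max_Wh-\min_Wh+o(d)\le Cd^{3/2}+o(d).$$
The constant $C$ does not depend on $n$. This is a contradiction if $d_1$ is small enough. ∎

**Lemma A.6.** *There is $d_0\in(0,d_1]$ such that no sequence of equilibria with $d=d_0$ and $\sigma\to0$ has $c\to1/3$.*

*Proof.* Fix $d\le d_1$ and take such a sequence. Then $a,\ell\to1/3$.

At $s_0=a-d$, we eventually have $m(s_0)\le m(c)\le\ell$. So $h(s_0)-m(s_0)$ is bounded away from zero. Jensen's bound about $s_0$, with $\rho=2d$, gives $2n\log2\le8d^2/v+O(1)$. Thus eventually $n\le6d^2/v$.

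Let $\tilde r$ be the posterior mean after deleting the atom $b$, and let $w(s)=\Pr(X=b\mid S=s)$. By Lemma A.4, $H-\tilde r$ has at most $2n-2$ zeros. Choose a nonzero $F\in V$ with $(H-\tilde r)F\ge0$. Since $0\le r-\tilde r\le w$, (A.3) gives
$$\int|H-\tilde r|\,|F|\le\int w\,|F|.\tag{A.8}$$

On $[a-2d,a-d]$, we have $\tilde r\le\ell+o(1)$ by (A.1), so $H-\tilde r$ is bounded away from zero. Let $Y$ be the subset of this interval on which $|F|$ is at most twice its average. Then $|Y|\ge d/2$. Normalize $\sup_Y|F|=1$. The left side of (A.8) is now bounded away from zero.

By (A.6) with $\rho=2d$ and $n\le6d^2/v$,
$$|F(s)|\le\exp\big([Cd^2-(s-a)^2/4]/v\big).$$
The limit curve satisfies $h(1/3+\sqrt d/4)\le1/3+3d/8$. By (A.1), eventually $r\le b-d/2$ up to $a+\sqrt d/4$. Since $v(\log w)'=b-r$, it follows that $w\le e^{-d^{3/2}/16v}$ up to $a+\sqrt d/8$. Splitting the integral at that point bounds the right side of (A.8) by
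$$C\exp\big([Cd^2-\min\{d^{3/2}/16,\ d/256\}]/v\big).$$
For a small enough fixed $d$, this tends to zero, a contradiction. ∎

**Lemma A.7.** *For each $n\ge2$ there is, at some $\sigma$, an equilibrium with $n$ outputs and $d=d_0$. Let $q_n$ be its equivalent output. Every $q\in(1/3,q_n]$ is the equivalent output of an equilibrium with $n$ outputs, at some $\sigma$.*

*Proof.* **Step 1: Normalized equations.** Let $\Omega$ be the set of $(\tau,\xi,w,\alpha_0,\alpha_1,\alpha_2)$ such that
$$\tau\ge0,\quad0=\xi_1<\dots<\xi_n=1,\quad w_i>0,\quad\textstyle\sum_iw_i=1,\quad\alpha_2>0,\quad\tau\alpha_1<2.$$
We regard it as a relatively open subset of $[0,\infty)\times\mathbb R^{2n}$. Put $\beta=\tau\alpha_2/(2-\tau\alpha_1)$ and
$$\hat r(\theta)=\frac{\sum_iw_i\xi_ie^{\theta\xi_i}}{\sum_iw_ie^{\theta\xi_i}},\qquad\hat m(\theta)=\mathbb E[\hat r(\theta+\sqrt\tau\varepsilon)],\qquad\hat h(\theta)=\alpha_0+\alpha_1\theta+\frac{\alpha_2\theta^2}{1+\beta\theta}.$$
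Let $\Phi:\Omega\to\mathbb R^{2n}$ list the divided differences of $\hat h-\hat m$ on the initial segments of $(\tau\xi_1,\tau\xi_1,\dots,\tau\xi_n,\tau\xi_n)$. This map is continuous, including at $\tau=0$.

Given a zero of $\Phi$ with $\tau>0$, and any $d>0$, set
$$a=\frac d{\tau\beta},\quad x_i=a+d\xi_i,\quad v=\frac{d^2}\tau,\quad\mu(\{x_i\})\propto w_ie^{\tau\xi_i^2/2},\quad\theta=\frac{\tau(x-a)}d.$$
Then $m=a+d\hat m$ and $1+\beta\theta=x/a$. The function $h:=a+d\hat h$ has the form $2x-A+2c^2/x$, where $2c^2=(2-\tau\alpha_1)a^2$ and $A$ is proportional to $d$.

By Lemma A.4, the $n$ double zeros of $h-m$ exhaust its zeros. Since $h-m>0$ near zero, $m\le h$ throughout. The inequality $h(b)\le b$ gives $A>b$. Choose $d$ so that $A=1$. By Proposition 1, we obtain an equilibrium.

The resulting $d$ and $q$ are continuous on the zeros of $\Phi$. They extend continuously to $\tau=0$ with the values $0$ and $1/3$, because $d\le\tau\beta$ and $2(q-c)^2/q=q-\ell\le d$.

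**Step 2: There is a unique zero with $\tau=0$.** Let $\kappa_j$ be the cumulants of $\sum_iw_i\delta_{\xi_i}$. At $\tau=0$, the equations say that $(\alpha_0,\alpha_1,\alpha_2)=(\kappa_1,\kappa_2,\kappa_3/2)$ and $\kappa_4=\dots=\kappa_{2n}=0$. After an increasing affine change of variable, we seek an $n$-point law whose first $2n$ cumulants are $(0,t,1,0,\dots,0)$ for some $t$.

Let $L_t$ be the linear functional on polynomials with cumulants $(0,t,1,0,0,\dots)$. Consider the form $P\mapsto L_t(P^2)$ on polynomials of degree at most $n$. It is not positive semidefinite for $t<0$. It is positive definite for large $t$, since after rescaling it tends to the normal moment form.

For $u>0$, we have $L_{t+u}(P^2)=\mathbb E[L_t(P(\cdot+\sqrt u\varepsilon)^2)]$. Hence positive semidefiniteness at $t$ implies positive definiteness at $t+u$. Indeed, otherwise the kernel at $t$ would contain all translates of some $P\ne0$, and hence the constant $1$. So there is exactly one $t$ at which the form is positive semidefinite and singular. Any solution must have this $t$, and is then determined by its moments.

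At this $t$, let $P$ be a nonzero element of the kernel of least degree $k$, so that $1\le k\le n$. Gaussian quadrature at the roots of $P$ gives a $k$-point probability law. This law agrees with $L_t$ up to degree $n+k$, because $L_t(PQ)=0$ for $\deg Q\le n$. For this law, $\hat r(\theta)-t\theta-\theta^2/2$ vanishes to order at least $n+k$ at zero. Lemma A.4 gives $n+k\le2k$, so $k=n$.

**Step 3: This zero is nondegenerate.** Take a variation of $(\xi,w)$ with $\delta\kappa_4=\dots=\delta\kappa_{2n}=0$. Add an infinitesimal affine change of variable so that $\delta\kappa_1=\delta\kappa_3=0$ as well. For $\deg P\le2n$,
$$\delta\sum_iw_iP(\xi_i)=\frac{\delta\kappa_2}2\sum_iw_iP''(\xi_i).$$
Taking $P=\prod_i(\xi-\xi_i)^2$ gives $\delta\kappa_2=0$. Hermite interpolation then shows that the modified variation is zero. The original variation is therefore affine. Since it fixes $\xi_1$ and $\xi_n$, it is zero.

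**Step 4: Continuation.** Let $\mathcal C$ be the connected component of $\Phi^{-1}(0)$ containing this zero. By the continuation argument of Leray and Schauder (1934), $\mathcal C$ is not compact. Otherwise it would have a relatively compact neighborhood in $\Omega$ with no zeros on its boundary. The Brouwer degree on the $\tau$-slices of this neighborhood would be constant, yet equal to $\pm1$ at $\tau=0$ and to $0$ for large $\tau$.

Suppose that $d<d_0$ throughout $\mathcal C$. For $\tau>0$, Lemma A.5 gives
$$\tau=\frac{d^2}v\le\frac1{\gamma_n},\qquad\alpha_2=\frac{h''(a)v^2}{2d^3}\ge\gamma_n^2.$$
Also $\alpha_0=\hat m(0)$ and $\alpha_1=\hat m'(0)$ lie in $[0,1]$, and $\tau\alpha_1=h'(a)\le h'(q)\le1$. By Rolle's theorem, $2\alpha_2/(1+\beta\theta)^3=\hat m''(\theta)\le1$ at some $\theta\in[0,\tau]$. There $1+\beta\theta\le b/a\le2$, so $\alpha_2\le4$.

Every sequence in $\mathcal C$ thus has a subsequential limit with $\alpha_2>0$ and $\tau\alpha_1\le1$, at which $\hat h-\hat m$ has at least $2n$ zeros. By Lemma A.4, the limit law has $n$ distinct atoms of positive mass. The limit therefore lies in $\Omega$, and $\mathcal C$ is compact, a contradiction.

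Both claims now follow from the intermediate value theorem on $\mathcal C$. ∎

**Proof of Proposition 3.** By Lemma A.1, $\sigma\to0$ along any sequence of equilibria with $n\to\infty$. Lemma A.6 therefore gives $\liminf q_n>1/3$. Choose $q_*$ strictly between these two numbers, and fix $q\in(1/3,q_*]$.

For all large $n$, Lemma A.7 provides an equilibrium with $n$ outputs and equivalent output $q$. By Step 1 of the proof of Proposition 2, the outcomes converge to $(q,(1-q)/2)$. The pure equilibrium covers $q=1/3$. ∎

### A.4 Proofs from Section 3.2

**Proof of Proposition 4.** Suppose that an equilibrium has $3c-1\ge\sqrt\sigma$. Since $c^2\le1/8$, we have $\sqrt\sigma<1/16$, and so $\ell-c=3c-1>16\sigma$. In particular, $a<b$.

With Laplace noise, $m$ is twice continuously differentiable and $m-\sigma^2m''=r$. In this proof, put
$$g:=h-m\ge0,\qquad H:=h-\sigma^2h'',\qquad D:=r-H=\sigma^2g''-g.$$
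On $[a,b]\subset[c,2/3]$, direct differentiation gives
$$H\ge h-12\sigma^2,\qquad h'<H'<2,\qquad0<H''<12,\qquad H'''>-108.$$

A *gap* is a component $(u,u')$ of $[a,b]\setminus\operatorname{supp}\mu$. At both ends of a gap, $g=g'=0$ and $D=\sigma^2g''\ge0$. Integration by parts gives
$$\int_u^{u'}D(s)e^{\pm s/\sigma}\,ds=0.\tag{A.9}$$
Let $w(s)=\Pr(X>s\mid S=s)$. On a gap, $w'=2w(1-w)/\sigma$, and the posterior means conditional on $X<s$ and on $X>s$ are constant. Call the first of these $r_0$, so that $r_0\le u$. Then
$$r'=\frac2\sigma(1-w)(r-r_0)>0,\qquad r''=\frac2\sigma(1-2w)r',\qquad r'''=\frac{3(r'')^2}{2r'}-\frac{2r'}{\sigma^2}.\tag{A.10}$$

**Step 1: Where gaps can start.** By (A.9), $D$ attains its minimum over a gap at an interior point. There $r'=H'<2$ and $r''\ge H''>0$. By (A.10), $w<1/2$ and $r<u+2\sigma$ at that point. Since $H(u)\le r(u)$ and $r$ is nondecreasing,
$$h(u)-u<3\sigma.$$
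On the other hand, (1) gives $h(a)-a\ge h(\ell)-\ell=2(3c-1)^2/\ell\ge4\sigma$. So no gap starts at $a$.

Moreover, $u>\ell-3\sigma>c+13\sigma$. Since $h'(x)\ge3(x-c)$ on $[c,2/3]$, we have $H'>39\sigma$ on every gap. Consequently, on every gap,
$$\Sigma:=\frac{2H'}{\sigma^2}-\frac{3(H'')^2}{2H'}+H'''>1.$$

**Step 2: Every gap has $g''(u)>0$.** By (A.10), at a critical point of $\log(r'/H')$ its second derivative equals $-\Sigma/H'<0$. Hence $\{D'\ge0\}$ is an interval. So $D$ first decreases, then increases, and then decreases, with some phases possibly empty.

Suppose $D(u)=0$. Since $D(u')\ge0$, there is $s_1$ with $D\le0$ before $s_1$ and $D\ge0$ after it. By (A.9), $\int_u^{u'}D(s)\sinh((s-s_1)/\sigma)\,ds=0$, so $D\equiv0$. Then $\log(r'/H')$ is constant, contrary to the previous paragraph.

**Step 3: Short gaps.** We claim that there is $K$ such that every gap of sufficiently small length $\Delta$ satisfies
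$$g''(u')\le(1+K\Delta)\,g''(u).\tag{A.11}$$
In this step, constants may depend on $\sigma$ but not on the gap. By (A.10), each derivative of $r$, and hence of $g$, is bounded uniformly over gaps.

Write $g(s)=(s-u)^2(s-u')^2N(s)$ on the gap. Then $g''=2\Delta^2N$ at both ends. By the mean value theorem for divided differences, each value of $N$ is a value of $g^{(4)}/24$, and each value of $N'$ is a value of $g^{(5)}/120$.

By Rolle's theorem, $g'$, $g''$ and $g'''$ are $O(\Delta)$. Thus $D'=O(\Delta)$ and $D''=O(N(u)+\Delta)$. The last identity in (A.10) then gives
$$\sigma^2g^{(5)}=D'''+g'''=-\Sigma+O(N(u)+\Delta).$$
So there is $\eta>0$ such that $N$ is decreasing whenever $\Delta\le\eta$ and $N(u)\le\eta$. If instead $N(u)>\eta$, then $N(u')\le N(u)+O(\Delta)\le N(u)(1+O(\Delta)/\eta)$. This proves (A.11).

**Step 4: A contradiction.** Since $g'$ vanishes on the support, $g''$ vanishes at its accumulation points. The function $r$ is constant on $[b,\infty)$, so $\sigma^2m''(b)=m(b)-r(b)\le0$ and $g''(b)>0$. Hence $b_0:=b$ is isolated and ends a gap $(b_1,b_0)$.

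By Steps 1 and 2, $b_1$ exceeds $a$ and is also isolated. Repeating the argument gives adjacent gaps $(b_{j+1},b_j)$ for all $j$. The $b_j$ converge to an accumulation point, so $g''(b_j)\to0$. But the gaps have total length at most one, so (A.11) gives $0<g''(b_j)\le e^Kg''(b_k)$ for large $j$ and all $k>j$. This contradiction proves $3c-1<\sqrt\sigma$, which is the profit bound.

**Step 5: Convergence of outcomes.** Take any equilibria with $\sigma\to0$, so that $q\to1/3$. We have
$$\mathbb E|h(X)-X|=\mathbb E|m(X)-X|\le\mathbb E|r(S)-X|\le\sqrt2\,\sigma.$$
By (1), every weak limit of $\mu$ is supported on $\{1/3,2/3\}$.

For almost every $s$, Bayes' rule gives $\sigma p'/p=2w-1$ and $\sigma r'\ge2w\,(s-r)$. Let $\eta=1/10$. By (A.1), $s-r(s)$ is eventually bounded below by a positive constant on $[1/3+\eta,\,2/3-\eta]$. Hence the integral of $w$ over this interval is $O(\sigma)$. Since $b\le2/3$ and $2\sigma p\le1$,
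$$\mu([2/3-\eta,1])\,e^{-\eta/\sigma}\le2\sigma\,p(2/3-\eta)=O\big(e^{-(1/3-2\eta)/\sigma}\big).$$
So the mass near $2/3$ vanishes. Therefore $X$, and hence $r(S)$, converges to $1/3$ in probability. ∎

### A.5 Proofs from Section 4

**Proof of Corollary 1.** If $\mu_N\to\mu$ weakly, then $r_N\to r$ pointwise, because the noise density is positive, bounded and continuous. The functions $m_N$ are equicontinuous, so $U_N\to U$ uniformly on $[0,1]$. Since $\int U_N\,d\mu_N$ is the maximum of $U_N$ on the grid, $\int U\,d\mu=\max U$. ∎
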